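# Sharp oracle inequalities in the high-dimensional Aalen multiplicative intensity model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the whole conditional intensity of a counting process and compare the estimator, in empirical Kullback divergence, with the best sparse Cox model built on two dictionaries. Lemler obtained a fast oracle inequality for this problem. It has leading constant $1+\zeta$, requires a Restricted Eigenvalue condition, and concerns a Lasso confined to a neighbourhood of the unknown intensity. We construct an estimator that achieves leading constant one for every bounded intensity, every design and every sparsity level, and we prove matching lower bounds on the remainder. We also determine the range of the unconstrained Lasso. Up to logarithms, it achieves constant one for sparsity up to $n^{1/3}$ and constant $1+\zeta$ for sparsity up to $n^{1/2}$. Both thresholds are exact.

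## 1 Introduction

A survival study may record tens of thousands of gene expression levels on a few hundred patients. A prognosis then requires the whole conditional intensity, baseline included. Lemler [15] proposed to approximate this intensity by Cox models $\alpha_\gamma(t)e^{f_\beta(z)}$ with sparse $\beta$ and $\gamma$, without assuming that any of them is correct. We determine how closely an estimator can match the best such model, and when the Lasso does so.

### 1.1 Framework

We work conditionally on the covariates $Z_1,\dots,Z_n$. On $[0,\tau]$ we observe predictable processes $Y_i$ with values in $[0,1]$, and counting processes $N_i$ without common jumps, such that
$$M_i(t)=N_i(t)-\int_0^t\lambda_0(v,Z_i)Y_i(v)\,dv,\qquad i=1,\dots,n,$$
are martingales. Right-censored survival times and Poisson processes are special cases [2]. We do not assume that individuals are independent.

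The norm $\|\cdot\|_\infty$ is the supremum over $[0,\tau]\times\{Z_1,\dots,Z_n\}$. Our standing assumption is that $\|\lambda_0\|_\infty\le B$ for some finite $B>0$, which need not be known. We put
$$m=n\tau B,\qquad \ell(t)=1+\max(\log t,0).$$
The letters $c$ and $C$ denote positive numerical constants.

### 1.2 Previous results

Let $M$ and $N$ be the sizes of the two dictionaries. The main result of Lemler [15, Theorem 4.3] bounds the Kullback loss of a weighted Lasso by $1+\zeta$ times that of the best $s$-sparse Cox model, plus a term of order $s\log(M\vee N)/(n\kappa^2)$. Here $\kappa$ is a restricted eigenvalue on a cone of aperture about $\sqrt s/\zeta$. Both the competitors and the estimator are confined to a sup-norm ball around the unknown $\log\lambda_0$. The stated probability is informative only when $s^4\log M\lesssim n$.

For the partial likelihood, oracle inequalities were obtained by Kong and Nan [14], Huang et al. [12] and Bussy et al. [5]. They concern the relative risk only. In particular, [12] treats the unconstrained Lasso in a correctly specified model when $s^2\log M\lesssim n$. For a quadratic loss, Gaïffas and Guilloux obtained constant one for additive hazards under a Restricted Eigenvalue condition [10]. They also aggregated general intensities, with a constant larger than one [9]. Yara and Terada [24] give Hellinger bounds for Poisson processes, for competitors that dominate the truth.

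In Gaussian regression, constant one and the optimal sparse rate are available for every design [19]. For the Kullback loss, the sharp aggregation bounds of [6, 18] and the sparse minimax bounds of [1] need two-sided bounds on the densities or variance functions. Van der Hoeven, Zhivotovskiy and Cesa-Bianchi [22] obtained sharp deviation bounds for i.i.d. data with bounded log-likelihood ratios. Without such bounds, Compton et al. [8] found the optimal rates for a finite dictionary of densities in the well-specified case. Their bounds lose logarithmic factors under misspecification.

### 1.3 Our contribution

Theorem 4.1 is our main result. It removes from Lemler's theorem the factor $1+\zeta$, the Restricted Eigenvalue condition, the restriction on the sparsity, and the dependence of the estimator on $\lambda_0$. For dictionaries of size at least of order $m$, the complexity term is
$$\frac{s\log(eM/s)+r\log(eN/r)}{n},$$
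where $s$ and $r$ are the sparsities of $\beta$ and $\gamma$. Theorem 4.2 gives matching lower bounds. The estimator is not itself a Cox model, and we do not know how to compute it in polynomial time.

We therefore also study the Lasso. Theorem 3.1 gives constant one for Lemler's estimator, and fast inequalities for the unconstrained Lasso under two sparsity conditions. Proposition 3.2 shows that neither condition can be relaxed, even for a well-conditioned design. Hence the Lasso cannot satisfy Theorem 4.1.

Several tools are borrowed. The use of first-order conditions to obtain constant one follows [13, 21], and the comparison of Kullback and quadratic losses follows [3, 15]. Sequential mixtures over a net go back to [4, 7, 23], and the sparsity prior to [19]. Our update rule is a continuous-time version of the midpoint rule of [22]; see also [17]. A second aggregation step, which we believe to be new, lets the oracle depend on the at-risk processes.

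Section 2 defines the estimators. Sections 3 and 4 state the results, Section 5 gives the deviation inequality behind Theorem 4.1, and Section 6 contains the proofs.

## 2 Estimation procedures

### 2.1 The criterion and the loss function

For a function $h(t,z)$, possibly random, put
$$\nu(h)=\sum_{i=1}^n\int_0^\tau h(t,Z_i)Y_i(t)\,dt,\qquad \mathcal N(h)=\sum_{i=1}^n\int_0^\tau h(t,Z_i)\,dN_i(t).$$
Let $\mathsf k(a,a')=a\log(a/a')-a+a'$. The criterion, the empirical Kullback divergence and the weighted norm of [15] are
$$C_n(\lambda)=\frac{\nu(\lambda)-\mathcal N(\log\lambda)}n,\qquad K(\lambda)=\frac{\nu(\mathsf k(\lambda_0,\lambda))}n,\qquad \|h\|^2=\frac{\nu(\lambda_0h^2)}n .$$

The dictionaries $f_1(z),\dots,f_M(z)$ and $\theta_1(t),\dots,\theta_N(t)$ consist of measurable real functions. We list them together as $\varphi_1,\dots,\varphi_{M+N}$. For $b=(\beta,\gamma)$, let $u_b=\sum_jb_j\varphi_j$ and $\lambda_b=e^{u_b}$. We write $|\cdot|_0$ for the number of nonzero coordinates, and set
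$$\Gamma(\rho)=\{b:\|\log\lambda_b-\log\lambda_0\|_\infty\le\rho\},\qquad\Gamma(\infty)=\mathbb R^{M+N}.$$

### 2.2 The weighted Lasso

For the Lasso we take the $\varphi_j$ to be bounded. Given positive weights $\omega_j$ and a nonempty closed convex set $\Theta$, let
$$\hat b\in\arg\min_{b\in\Theta}\{C_n(\lambda_b)+\|b\|_\omega\},\qquad \|b\|_\omega=\sum_j\omega_j|b_j| .$$
The usual Lasso has $\Theta=\mathbb R^{M+N}$. The estimator of [15, Theorem 4.3] has $\Theta=\Gamma(\rho)$.

Our results for the Lasso are deterministic on the event
$$\mathcal A=\{|\eta_j|\le\omega_j/2\text{ for all }j\},\qquad \eta_j=\frac{\mathcal N(\varphi_j)-\nu(\lambda_0\varphi_j)}n .$$
The data-driven weights of [15] are designed to make $\mathcal A$ likely. Alternatively, Bernstein's inequality gives $\mathbb P(\mathcal A)\ge1-e^{-x}$ whenever
$$\omega_j\ge2\|\varphi_j\|_\infty\Big(\sqrt{2\tau Bv/n}+\frac v{3n}\Big),\qquad v=x+\log(2M+2N).$$

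### 2.3 The aggregated estimator

Let $(\mu_a)$ be a countable family of positive predictable functions, with prior probabilities $\pi_a>0$. Their *aggregate* $\bar\mu$ is defined recursively over the jump times by
$$\bar\mu(t,z)=\frac{\sum_aW_a(t-)\mu_a(t,z)}{\sum_aW_a(t-)},$$
$$W_a(t)=\pi_a\exp\Big(-\frac12\sum_i\int_0^t\mu_a(v,Z_i)Y_i(v)\,dv\Big)\prod_{\substack{i,\ v\le t\\ \Delta N_i(v)=1}}\frac12\Big(1+\frac{\mu_a(v,Z_i)}{\bar\mu(v,Z_i)}\Big).$$
A factor with $\bar\mu=\infty$ is read as $1$. Almost surely, no such factor will occur.

Fix $x\ge1$. Choose $s\ge0$ functions in the first dictionary, $r\ge0$ functions in the second, and an integer $k\ge1$. Let $V$ be the span of these functions and the constants, and put
$$d=s+r+1,\qquad \varepsilon_d=\frac{d+x}{n\tau}.$$
For $u\in V$, let $[u]$ be the truncation of $u$ to the interval $[\log\varepsilon_d,\log\varepsilon_d+k]$. Select a maximal $e^{-k}$-separated subset $\mathcal E$ of $\{[u]:u\in V\}$ for the distance
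$$\frac1{n\tau}\sum_i\int_0^\tau|v(t,Z_i)-v'(t,Z_i)|\,dt .$$
The *candidates* $\mu_a$ are the functions $e^v$ with $v\in\mathcal E$, for all these choices. We give each the weight
$$2^{-(d+1+k)}\binom Ms^{-1}\binom Nr^{-1}|\mathcal E|^{-1}.$$
These weights sum to at most one, and $\pi_a$ denotes their normalization.

**Estimation procedure 2.1.** Let $\hat\lambda_1$ be the aggregate of the candidates. The estimator $\hat\lambda$ is the aggregate of $\hat\lambda_1$, with prior weight $1/2$, and of the functions $\hat\lambda_1\vee\mu_a$, with prior weights $\pi_a/2$.

The only tuning parameter is the confidence level $x$.

## 3 Oracle inequalities for the Lasso

### 3.1 Fast oracle inequalities

Let $L=\max_j\|\varphi_j\|_\infty/\omega_j$. For $b$ with support $J$, let $S=S(b)\in[0,\infty]$ be the smallest number such that
$$\|\Delta_J\|_\omega^2\le S\|u_\Delta\|^2\quad\text{whenever}\quad\|\Delta_{J^c}\|_\omega\le3\|\Delta_J\|_\omega .$$
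If $\|u_\Delta\|\ge\kappa\|\Delta_J\|_2$ on this cone, then $S\le\sum_{j\in J}\omega_j^2/\kappa^2$. For equal weights, this is the Restricted Eigenvalue condition with aperture $3$ on the empirical Gram matrix of [15].

**Theorem 3.1.** *On $\mathcal A$, the following statements hold for all $b\in\Theta$ with $S<\infty$ and all finite $\rho$.*

(i) *If $0<\zeta\le1$ and $LS\le\zeta/36$, then*
$$K(\lambda_{\hat b})\le(1+\zeta)K(\lambda_b)+21S/\zeta .$$

(ii) *There is $c_\rho>0$, depending only on $\rho$, such that if $b\in\Gamma(\rho)$ and $(LS)^2\big(1+L^2SK(\lambda_b)\big)\le c_\rho$, then*
$$K(\lambda_{\hat b})\le K(\lambda_b)+4e^\rho S .$$

(iii) *If $b\in\Gamma(\rho)$ and $\lambda_{b'}\ge e^{-H}\lambda_b$ for all $b'\in\Theta$, then*
$$K(\lambda_{\hat b})\le K(\lambda_b)+e^\rho(H+2)^2S .$$

With $\Theta=\Gamma(\rho)$ and $H=2\rho$, part (iii) is Lemler's Kullback inequality with $\zeta=0$. Parts (i) and (ii) apply to the unconstrained Lasso, and (i) involves no neighbourhood of $\lambda_0$ at all.

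### 3.2 Optimality of the sparsity conditions

Suppose that the weights equal $\omega$, that $|J|=s$, and that $\kappa$, $\|\varphi_j\|_\infty$ and $K(\lambda_b)$ are of order one. The conditions in (i) and (ii) then read $s\lesssim\omega^{-1}$ and $s\lesssim\omega^{-2/3}$. Both are needed, even when the baseline is known.

**Proposition 3.2.** *Let $s\ge4$ be a power of $4$ and let $5s$ divide $n$. Take $Y_i\equiv1$, $\tau=1$, $M=2s$, $N=0$, $\Theta=\mathbb R^M$ and $\omega_j=\omega$. There are covariates, a dictionary with $\|f_j\|_\infty\le2$, and a vector $b^\circ$ with the following properties.*

(a) *If $s\omega\ge4$ and $\lambda_0=\lambda_{b^\circ}$, then $K(\lambda_{\hat b})\ge c/\sqrt s$ on $\mathcal A$.*

(b) *If $80s^{-3/2}\le\omega\le1/s$, there is $\lambda_0$ with $b^\circ\in\Gamma(1)$ such that $K(\lambda_{\hat b})-K(\lambda_{b^\circ})\ge\omega\sqrt s/200$ on $\mathcal A$.*

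*In both cases $1/2\le\lambda_0\le e$, and $\|u_\Delta\|^2\ge\|\Delta\|_2^2/28$ for every $\Delta\in\mathbb R^M$.*

Here $S(b^\circ)\le56s\omega^2$. At $s\asymp\omega^{-1}$, the loss is at least of order $\omega^{1/2}$, whereas $S\lesssim\omega$. At $s\asymp\omega^{-2/3}$, the excess loss is at least of order $\omega^{2/3}$, whereas $S\lesssim\omega^{4/3}$. At each threshold, the remainder thus deteriorates from the fast rate to at least its square root.

## 4 Oracle inequalities for a general design

### 4.1 A sharp oracle inequality

With $d=s+r+1$ and the convention $0\cdot\ell(\infty)=0$, define
$$D(s,r)=s\,\ell(M/s)+r\,\ell(N/r)+d\,\ell(m/d).$$
This is nondecreasing in $s$ and $r$. For $b=(\beta,\gamma)$, we write $D(b)=D(|\beta|_0,|\gamma|_0)$ and $d_b=|b|_0+1$.

**Theorem 4.1.** *For any covariates and any dictionaries, the estimator $\hat\lambda$ of Procedure 2.1 has the following properties.*

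(a) *For every $b\in\mathbb R^{M+N}$, with probability at least $1-2e^{-x}$,*
$$K(\hat\lambda)\le K(\lambda_b)+C\,\frac{D(b)+x\,\ell(m/x)}n .$$

(b) *For every $\rho\in[1,\infty]$, with probability at least $1-2e^{-x}$,*
$$K(\hat\lambda)\le\inf_{b\in\Gamma(\rho)}\Big\{K(\lambda_b)+C\,\frac{\big(\rho\wedge\ell(m+d_b)\big)D(b)+x\,\ell(m/x)}n\Big\}.$$

(c) *If $x=1$, then $\mathbb EK(\hat\lambda)\le\inf_b\{\mathbb EK(\lambda_b)+CD(b)/n\}$. Moreover, for all $s$, $r$ and $\rho\in[1,\infty]$,*
$$\mathbb E\Big[K(\hat\lambda)-\inf_{b\in\Gamma(\rho),\ |\beta|_0\le s,\ |\gamma|_0\le r}K(\lambda_b)\Big]\le C\big(\rho\wedge\ell(m+d)\big)\frac{D(s,r)}n .$$

Statements (a) and (b) differ because $K$ depends on the processes $Y_i$, so the minimizer in (b) is random. Statement (b) is the direct counterpart of [15, Theorem 4.3]. The assumptions of that theorem imply ours, since bounded dictionaries and a nonempty $\Gamma(\rho)$ make $\lambda_0$ bounded.

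If $M\wedge N\ge m$ and $b\neq0$, then $D(b)\le3\{s\log(eM/s)+r\log(eN/r)\}$, where $s=|\beta|_0$ and $r=|\gamma|_0$.

### 4.2 Lower bounds

**Theorem 4.2.** *In each of the following cases, there are covariates and dictionaries for which the conclusion holds for every estimator $\tilde\lambda$.*

(a) *Let $Y_i\equiv1$, $m'=m\wedge n$, $4\le s\le M$, $4\le r\le N$ and $D(s,r)\le cm'$. For some $\lambda_0=\lambda_b\le B$ with $|\beta|_0\le s$ and $|\gamma|_0\le r$,*
$$n\,\mathbb EK(\tilde\lambda)\ge c\,\big\{s\ell(M/s)+r\ell(N/r)+s\ell(m'/s)+r\ell(m/r)\big\}.$$

(b) *Let $Y_i\equiv1$, $N\ge4$ and $2\le x\le cm$. For some $\lambda_0=\lambda_b\le B$ with $|b|_0\le4$,*
$$\mathbb P\big(nK(\tilde\lambda)\ge c\,x\,\ell(m/x)\big)\ge e^{-x/2}>2e^{-x}.$$

(c) *Consider survival times censored at $\tau=(\log n)/10$, with $n$ large, $M=n$ and $N=1$. Let $2\le\rho\le\tau$ and $1\le s\le n^{1/10}/2$. For some $\lambda_0\le B=1$,*
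$$n\,\mathbb E\Big[K(\tilde\lambda)-\inf_{b\in\Gamma(\rho),\ |\beta|_0\le s}K(\lambda_b)\Big]\ge c\,\rho\,D(s,1).$$

The bound in (a) is of order $D(s,r)$ when $\tau B$ is bounded or when $s\le r$. In these cases $D(s,r)/n$ is the minimax remainder, in the worst case over dictionaries. The bound tends to infinity with $B$, so the dependence on $\|\lambda_0\|_\infty$ cannot be removed.

Part (b) shows that the deviation term is optimal. Part (c) shows that the factor $\rho\wedge\ell(m+d)$ cannot be improved in general. That example has cumulative hazards of order $\log n$, and we do not claim that the factor is needed when they are bounded.

## 5 A deviation inequality for aggregates

For positive functions $\lambda,h$ and $H\ge1$, define
$$R_H(\lambda,h)=\nu\big(\lambda_0\min\{\log(\lambda/h),H\}\big)-\nu(\lambda-h).$$
This is a truncated difference of losses:
$$n\{K(h)-K(\lambda)\}=R_H(\lambda,h)+\nu\big(\lambda_0(\log(\lambda/h)-H)_+\big).\tag{1}$$

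**Theorem 5.1.** *Let the $\mu_a$ be predictable and bounded below by a common positive constant, with $\nu(\mu_a)<\infty$ almost surely. Then their aggregate satisfies $\nu(\bar\mu)<\infty$ almost surely. For every $a$, $H\ge1$ and $t>0$, with probability at least $1-e^{-t}$,*
$$R_H(\mu_a,\bar\mu)\le2\log(1/\pi_a)+9Ht .$$

This is a counting-process analogue of [22, Theorem 1]. The two-sided bound on log-ratios assumed there is replaced by a one-sided truncation at an arbitrary level. The second step of Procedure 2.1 recovers the part that is truncated.

## 6 Proofs

### 6.1 Proof of Theorem 3.1

We use the functions
$$\Phi(y)=e^y-1-y,\qquad\psi(y)=ye^y-e^y+1,\qquad\chi(y)=\frac{y^2}{2+|y|}.$$
The function $\chi$ is even and convex. We have $\Phi\ge\chi$, because $e^{-y}\ge(2-y)/(2+y)$ for $y\ge0$. Since $\psi(y)=y^2\int_0^1te^{ty}dt$ and $e^{-t}\ge1-t$, we also have, for $H\ge0$,
$$\psi(y)\ge\frac{y^2}{(H+1)(H+2)}\qquad\text{if }y\ge-H.\tag{2}$$

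Put $\Delta=\hat b-b$, $h=u_\Delta$, $K_b=K(\lambda_b)$, $E=K(\lambda_{\hat b})-K_b$ and $\Psi=\nu(\lambda_b\psi(h))/n\ge0$. We may assume $E>0$. Up to a constant, $C_n(\lambda_b)$ equals $K(\lambda_b)-\langle\eta,b\rangle$. The first-order condition at $\hat b$ therefore gives, on $\mathcal A$,
$$E+\Psi=\frac{\nu((\lambda_{\hat b}-\lambda_0)h)}n\le\langle\eta,\Delta\rangle+\|b\|_\omega-\|\hat b\|_\omega\le\frac32\|\Delta_J\|_\omega-\frac12\|\Delta_{J^c}\|_\omega .$$
Thus $\Delta$ lies in the cone defining $S$. With $T=4L\sqrt S$, we obtain
$$E+\Psi=\frac{\nu((\lambda_{\hat b}-\lambda_0)h)}n\le\frac32\sqrt S\|h\|,\qquad\|h\|_\infty\le L\|\Delta\|_\omega\le T\|h\|.\tag{3}$$

*Part (i).* Let $\Sigma=K(\lambda_{\hat b})+K_b=E+2K_b$. Since
$$\chi(y)+\chi(y+h)\ge2\chi(h/2)=\frac{h^2}{4+|h|},$$
we have $\|h\|^2\le\Sigma(4+T\|h\|)$, and so $\|h\|\le2\sqrt\Sigma+T\Sigma$. By (3),
$$E\le3\sqrt{S\Sigma}+6LS\Sigma\le\frac\zeta3(E+2K_b)+\frac{27S}{2\zeta}.$$
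As $\zeta\le1$, this gives $E\le\zeta K_b+21S/\zeta$.

*Part (iii).* If $h\ge-H$, then (2) gives $\Psi\ge e^{-\rho}\|h\|^2/((H+1)(H+2))$. Maximizing over $\|h\|$ in (3) yields
$$E\le\tfrac9{16}e^\rho(H+1)(H+2)S.\tag{4}$$

*Part (ii).* By (4) with $H=1$, it suffices to prove $T\|h\|\le1$. Below, $C_\rho$ depends only on $\rho$.

Let $F=\{h<-\rho-1\}$. On $F$ we have $\lambda_{\hat b}\le\lambda_0/e$, so $(\lambda_{\hat b}-\lambda_0)h\ge\lambda_0|h|/2$. Off $F$, inequality (2) gives $\lambda_0h^2\le C_\rho\lambda_b\psi(h)$. Since $(\lambda_b-\lambda_0)^2\le C_\rho\lambda_0\mathsf k(\lambda_0,\lambda_b)$, we also have, off $F$,
$$(\lambda_{\hat b}-\lambda_0)h\ge(\lambda_b-\lambda_0)h\ge-C_\rho\sqrt{\mathsf k(\lambda_0,\lambda_b)\,\lambda_b\psi(h)} .$$
By (3) and the Cauchy–Schwarz inequality, $\nu(\lambda_0|h|\mathbf 1_F)/n\le3\sqrt S\|h\|+C_\rho\sqrt{K_b\Psi}$. Splitting $\|h\|^2$ along $F$ gives
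$$\|h\|^2\le C_\rho\Psi+12LS\|h\|^2+C_\rho T\|h\|\sqrt{K_b\Psi}.$$
For small $c_\rho$ we have $12LS\le1/2$, and hence $\|h\|^2\le C_\rho(1+T^2K_b)\Psi$. Combining this with $\Psi\le\frac32\sqrt S\|h\|$, we get
$$T^2\Psi\le C_\rho(LS)^2(1+L^2SK_b)<e^{-\rho}/6$$
when $c_\rho$ is small enough.

Suppose that $T\|h\|>1$, and let $t=1/(T\|h\|)$. Then $\|th\|_\infty\le1$ and $\psi(h)\ge\psi(th)$. By (2), $\Psi\ge e^{-\rho}/(6T^2)$, a contradiction. ∎

### 6.2 Proof of Proposition 3.2

Let $U$ be the tensor power of order $s$ of the $4\times4$ matrix with $-1$ on the diagonal and $1$ elsewhere. It is symmetric, its entries are $\pm1$, and it satisfies $U^2=sI$ and $U\mathbf 1=\sqrt s\,\mathbf 1$. Let $\Pi=I-\mathbf 1\mathbf 1^T/s$. Write $b=(b',b'')\in\mathbb R^s\times\mathbb R^s$ and take $b^\circ=(\mathbf 1,\mathbf 1)/\sqrt s$.

The design is given by the following table. Within a group all rows occur equally often, and the remaining individuals have zero rows.

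| Group | Proportion | Rows $(f_j(Z_i))_j$ | $\lambda_{b^\circ}$ |
|---|---|---|---|
| 1 | $1/5$ | rows of $(U\Pi,\,0)$ | $1$ |
| 2 | $1/5$ | rows of $(0,\,U)$ | $e$ |
| 3 | $1/(5s)$ | $(\mathbf 1^T,-\mathbf 1^T)$ | $1$ |
| 4 | $2/5$ | $(\mathbf 1^T/s,\,0)$ | $q:=e^{1/\sqrt s}$ |

In (b), we take $\lambda_0=q-1/2+s\omega/8$ on group 4 and $\lambda_0=\lambda_{b^\circ}$ elsewhere. The bounds on $f_j$ and $\lambda_0$, and the inclusion $b^\circ\in\Gamma(1)$, are immediate.

Groups 1 to 3 contribute to the unweighted Gram matrix the quadratic form
$$\tfrac15\big\{\|\Pi\Delta'\|_2^2+\|\Delta''\|_2^2+(\mathbf 1^T\Delta'-\mathbf 1^T\Delta'')^2/s\big\}.$$
Its smallest eigenvalue is $(3-\sqrt5)/10>1/14$. This proves the last assertion.

Now let $\Delta=\hat b-b^\circ$, $t=-\mathbf 1^T\Delta'/s$ and $t''=-\mathbf 1^T\Delta''/s$. Let $p$ be the proportion of indices $j\le s$ with $\hat b'_j\le0$, so that $\|\Delta'\|_2^2\ge p$.

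On $\mathcal A$, the optimality conditions bound $\partial_jK(\lambda_b)$ at $\hat b$ from above by $-\omega/2$ if $\hat b'_j>0$, and by $3\omega/2$ otherwise. We sum these bounds over $j\le s$. Groups 1 and 2 contribute nothing, so, with superscripts denoting groups,
$$\tfrac15\big(\lambda^{(3)}_{\hat b}-1\big)+\tfrac25\big(qe^{-t}-\lambda_0^{(4)}\big)\le s\omega\,(2p-\tfrac12).\tag{5}$$

*Part (a).* The left side of (5) exceeds $-1$, so $p>1/8$ and $\|\Delta\|_2^2\ge1/8$. Every row has Euclidean norm at most $\sqrt{2s}$. Since $\Phi\ge\chi$,
$$K(\lambda_{\hat b})\ge\frac{\|\Delta\|_2^2/28}{2+\sqrt{2s}\,\|\Delta\|_2}\ge\frac c{\sqrt s}.$$

*Part (b).* The left side of (5) is at least $-2qt/5-s\omega/20$. If $p\le1/8$, it follows that $t\ge s\omega/(2q)\ge1/\sqrt s$. If $p>1/8$, then $st^2+\|\Pi\Delta'\|_2^2\ge1/8$. In either case,
$$|t|\ge\frac1{4\sqrt s}\qquad\text{or}\qquad\|\Pi\Delta'\|_2\ge\frac14.\tag{6}$$

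Let $E_g$ be the contribution of group $g$ to $E=K(\lambda_{\hat b})-K(\lambda_{b^\circ})$. The convex conjugate of $\Phi$ is $(1+\epsilon)\log(1+\epsilon)-\epsilon\le\epsilon^2$. Hence $\Phi(y)\ge\epsilon|y|-\epsilon^2$ for $0\le\epsilon\le1$. Using Jensen's inequality for group 2, we find
$$E_2\ge\frac{\Phi(-\sqrt s\,t'')}5\ge\frac{|t''|-1/s}5,\qquad E_3=\frac{\Phi(s(t''-t))}{5s}\ge\frac{|t-t''|-1/s}5,$$
$$E_4=\tfrac25\big\{q(e^{-t}-1)+\lambda_0^{(4)}t\big\}\ge-\frac t5+\frac{s\omega t}{20},\qquad E_1\ge\frac15\,\frac{\|\Pi\Delta'\|_2^2}{2+\sqrt s\,\|\Pi\Delta'\|_2}.$$
As $s\omega\le1$, these bounds give
$$E\ge E_1+\frac{s\omega|t|}{20}-\frac2{5s}.$$
In the first case of (6), the middle term is at least $\omega\sqrt s/80$. In the second case, $E_1\ge1/(100\sqrt s)\ge\omega\sqrt s/100$. Finally, $2/(5s)\le\omega\sqrt s/200$ by assumption. ∎

### 6.3 Proof of Theorem 4.1

For positive functions $\lambda$ and $\mu$, put
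$$\delta(\lambda,\mu)=\nu\big(\lambda_0(\log(\lambda/\mu))_+\big)+\nu\big((\mu-\lambda)_+\big).$$
Pointwise comparison of the integrands gives, for every positive $h$,
$$nK(\mu\vee h)\le nK(\lambda\vee h)+\delta(\lambda,\mu),\qquad R_H(\lambda,h)\le R_H(\mu,h)+\delta(\lambda,\mu).\tag{7}$$
The first inequality also holds for $h=0$.

For $d\ge1$, define
$$k_d=1\vee\Big\lceil\log\frac m{d+x}\Big\rceil,\qquad B_d=\varepsilon_de^{k_d},\qquad H_d=1+\log\frac{m\vee(d+x)}x .$$
These quantities satisfy
$$k_d\le\ell(m/d),\qquad B\le B_d\le\frac{x\,e^{H_d}}{n\tau},\qquad xH_d\le x\ell(m/x)+d,\qquad H_d\le2\ell(m+d).\tag{8}$$
All candidates exceed $x/(n\tau)$. Therefore
$$\hat\lambda\ge\hat\lambda_1\ge e^{-H_d}B_d\qquad\text{for every }d.\tag{9}$$

**Lemma 6.1.** *Let $u$ belong to one of the spaces $V$ with parameters $(s,r)$, and put $\lambda^u=e^u\wedge B_d$. Then $K(\lambda^u)\le K(e^u)$. Moreover, there is a candidate $\mu_a\le B_d$ attached to $V$, which does not depend on the observed processes, such that*
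$$\log(1/\pi_a)\le8D(s,r),\qquad\delta(\lambda^u,\mu_a)\le3(d+x).$$

*Proof.* The first claim holds because $\mathsf k(\lambda_0,\cdot)$ increases beyond $\lambda_0$, and $\lambda_0\le B_d$.

We use Haussler's theorem [11]. It states that, for any probability measure, a class of $[0,1]$-valued functions of pseudo-dimension at most $d$ has $L^1$ packing number at most $e(d+1)(2e/\epsilon)^d$ at scale $\epsilon\le1$. A vector space of dimension at most $d$ has pseudo-dimension at most $d$, and truncation does not increase it.

Taking $k=k_d$ and $\epsilon=e^{-k}/k$, we get $\log|\mathcal E|\le5dk$. Hence every candidate from this net satisfies
$$\log(1/\pi_a)\le s\ell(M/s)+r\ell(N/r)+8dk\le8D(s,r).$$

Choose $\mu_a=e^v$ with $v\in\mathcal E$ at distance at most $e^{-k}$ from $[u]$. Since $Y_i\le1$, we have $B_d\,\nu(|v-[u]|)\le d+x$. Also $\lambda^u\le e^{[u]}\le\lambda^u+\varepsilon_d$, so
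$$\lambda_0(\log(\lambda^u/\mu_a))_+\le B_d|v-[u]|,\qquad(\mu_a-\lambda^u)_+\le B_d|v-[u]|+\varepsilon_d .$$
Integrating these inequalities proves the lemma. ∎

*Part (a).* Take the candidate given by the lemma for $u=u_b$, and let $d=d_b$. Apply Theorem 5.1 to the first aggregate with $H=H_d$ and $t=x$. By (9), the last term of (1) vanishes. By (7), with probability at least $1-e^{-x}$,
$$n\{K(\hat\lambda_1)-K(\lambda_b)\}\le16D(b)+9xH_d+3(d+x).$$
Next apply Theorem 5.1 to the second aggregate, with the competitor $\hat\lambda_1\le\hat\lambda$ and $H=1$. With probability at least $1-e^{-x}$,
$$n\{K(\hat\lambda)-K(\hat\lambda_1)\}\le2\log2+9x.\tag{10}$$
Adding the two bounds and using (8) proves (a).

*Part (b).* Assume that $\Gamma(\rho)$ is nonempty. For each candidate $a$, with parameter $d$, put $H(a)=(3\rho+1)\wedge H_d$. Apply Theorem 5.1 to the first aggregate with $H=H(a)$ and $t=x+\log(1/\pi_a)$. With probability at least $1-e^{-x}$, all these inequalities hold together.

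On this event, let $b\in\Gamma(\rho)$, and let $a$ be given by the lemma for $u=u_b$. By (1), (7) and (8),
$$n\{K(\hat\lambda_1)-K(\lambda_b)\}\le C\big\{(\rho\wedge\ell(m+d_b))D(b)+x\ell(m/x)\big\}+O_b,\tag{11}$$
where
$$O_b=\nu\big(\lambda_0(\log(\lambda^u/\hat\lambda_1)-H(a))_+\big).$$
By (9), $O_b=0$ whenever $H(a)=H_{d_b}$. If $\rho=\infty$, this is always the case, and (10) finishes the proof.

Let $\rho<\infty$. Choose a deterministic $b^*$ minimizing $D$ on $\Gamma(\rho)$, and put $\lambda^*=e^{-\rho}\lambda_{b^*}$. Then $\lambda^*\le\lambda_0$, and $\lambda_b\le e^{3\rho}\lambda^*$ for every $b\in\Gamma(\rho)$. With $y=\log(\lambda^*/\hat\lambda_1)$, it follows that $O_b\le\nu(\lambda_0(y-1)_+)$. Where $y>0$,
$$\mathsf k(\lambda_0,\hat\lambda_1)-\mathsf k(\lambda_0,\lambda^*)=\lambda_0y-\lambda^*(1-e^{-y})\ge\lambda_0(y-1+e^{-y})\ge\lambda_0(y-1)_+ .$$
Consequently, for all $b\in\Gamma(\rho)$ at once,
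$$O_b\le n\{K(\hat\lambda_1)-K(\hat\lambda_1\vee\lambda^*)\}.\tag{12}$$

Let $a^*$ be given by the lemma for $u=\log\lambda^*$, and let $d^*=d_{b^*}$. For this $u$ we have $\lambda^u=\lambda^*$. Apply Theorem 5.1 to the second aggregate, with the single competitor $\hat\lambda_1\vee\mu_{a^*}$, with $H=H_{d^*}$ and $t=x$. By (1), (7) and (9), with probability at least $1-e^{-x}$,
$$n\{K(\hat\lambda)-K(\hat\lambda_1\vee\lambda^*)\}\le2\log(2/\pi_{a^*})+9xH_{d^*}+3(d^*+x)\le C\{D(b^*)+x\ell(m/x)\}.\tag{13}$$
Since $D(b^*)\le D(b)$, combining (11), (12) and (13) proves (b).

*Part (c).* Keep the estimator built with $x=1$, and increase $t$ by $t'\ge0$ in each application of Theorem 5.1. The failure probability is then at most $2e^{-t'}$. By (8), $H_d\le\ell(m)+d\le2d\ell(m/d)$. So the bounds on $n\{K(\hat\lambda)-K(\lambda_b)\}$ increase by at most $Ct'D(b)$. Integrating over $t'$ gives both statements. ∎

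### 6.4 Proof of Theorem 4.2

Take distinct covariates and $\theta_1=1$. Dictionary functions that are not specified are set to zero. In (a) and (b), the $N_i$ are independent Poisson processes.

For (a), it suffices to obtain each of the four terms separately, since the largest is at least their average. Let $(\sigma,q,\bar m)$ be either $(s,M,m')$ or $(r,N,m)$. We use $h$ disjoint blocks of $G$ cells each. Cells are sets of individuals in the first case, and time intervals in the second. We take them of equal $\nu$-measure $w\ge n\tau/(2hG)$, which in the first case is possible whenever $hG\le n$. Outside the blocks, the intensity is set by $\theta_1$ alone.

In each construction, block $g$ carries an index $j_g$, and these indices are independent and uniform. The data outside a block are then independent of its index and of its own data. We may therefore condition on them and add the Bayes risks of the blocks.

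*The term $\sigma\ell(\bar m/\sigma)$.* Let $h=\lfloor(\sigma-1)/3\rfloor$, $y=1$ and $G=\lfloor\bar m/(2hy)\rfloor$. For each block, the dictionary contains three functions. They equal $1$, $j$ and $j^2$ on the $j$th cell of the block, and vanish outside it. On that cell, let
$$\lambda_0=(y/w)\,p_j,\qquad p_j=e^{-(j-j_g)^2},$$
and let $\lambda_0=B$ outside the blocks. This is a Cox model of the required sparsity, bounded by $B$. Since $\sum_{j\ne j_g}p_j\le1$, the block contains no event with probability at least $e^{-2y}$.

On that event, let $yv_j$ be the $\nu$-integral of $\tilde\lambda$ over cell $j$, and let $v=\sum_jv_j$. These numbers do not depend on $j_g$. By Jensen's inequality and the bound $\mathsf k(p,v)\ge v/2-p\log2$, the contribution of the block to $nK(\tilde\lambda)$ is at least
$$y\sum_j\mathsf k(p_j,v_j)\ge y\{\log(1/v_{j_g})+v/2-2\}.$$
The average of this over $j_g$ is at least
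$$y\{\log(G/v)+v/2-2\}\ge y\{\log(G/2)-1\}.\tag{14}$$
The assumption on $D$ makes $G$ large. Summing over the blocks gives $c\sigma\ell(\bar m/\sigma)$.

*The term $\sigma\ell(q/\sigma)$.* If $q\le20\sigma$, the previous bound suffices. Otherwise take $h=\sigma-1$, $G=\lfloor m'/h\rfloor$ and $Q=\lfloor(q-1)/h\rfloor\ge20$. The assumption on $D$ makes $(\log Q)/G$ small.

By the Varshamov–Gilbert bound [20], there are $Q$ words in $\{-1,1\}^G$ at mutual Hamming distance at least $G/8$. They define dictionary functions $\varphi_{g,1},\dots,\varphi_{g,Q}$ supported on block $g$. Let
$$\lambda_0=\frac Be\exp\Big(\epsilon\sum_g\varphi_{g,j_g}\Big),\qquad\epsilon^2=\frac{c_1h\log Q}m\le1 .$$
On one block, two different indices give laws at Kullback divergence at most $Cc_1\log Q$. Their intensities satisfy $\nu((\sqrt\lambda-\sqrt{\lambda'})^2)\ge cc_1\log Q$ on that block. Recall that $\mathsf k(a,a')\ge(\sqrt a-\sqrt{a'})^2$. For a small numerical $c_1$, Fano's lemma [20] then gives a Bayes risk of at least $c\log Q$ per block. This completes (a).

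*Part (b).* Use the first construction with time intervals, $h=1$ and $y=x/4$. By (14), some index gives $nK(\tilde\lambda)\ge cx\ell(m/x)$ when no event occurs. This happens with probability at least $e^{-x/2}$.

*Part (c).* Let $f_j(z)=\mathbf 1\{z=Z_j\}$, $\epsilon=e^{-\rho}\ge n^{-1/10}$ and $p=n^{-4/5}$. Independently for each individual, choose a constant hazard, equal to $1$ with probability $p$ and to $\epsilon$ otherwise. Expectations below include this prior.

The number of individuals who have hazard $1$ and survive to $\tau$ is binomial with mean $n^{1/10}\ge2s$. For large $n$, it is at least $s$ with probability at least $1/2$. In that case the oracle can use hazard $1$ for $s$ of them and $\epsilon$ for all others. It can always use the constant $\epsilon$. Both models belong to $\Gamma(\rho)$. Since $\mathsf k(1,\epsilon)\ge\rho/2$,
$$n\,\mathbb E\Big[K(\epsilon)-\inf_{b\in\Gamma(\rho),\ |\beta|_0\le s}K(\lambda_b)\Big]\ge s\tau\rho/4 .$$

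For one individual, the likelihood ratio of hazard $1$ to hazard $\epsilon$ is at most $1/\epsilon$. The posterior mean $\bar\lambda_i$ of its hazard therefore satisfies $0\le\bar\lambda_i-\epsilon\le2p/\epsilon$. Given the data, $K(\epsilon)-K(\tilde\lambda)$ is affine in $\lambda_0$. Using $\mathsf k(a,\epsilon)\le(a-\epsilon)^2/\epsilon$, we get
$$n\,\mathbb E[K(\epsilon)-K(\tilde\lambda)]\le\tau\sum_i\mathbb E\,\mathsf k(\bar\lambda_i,\epsilon)\le\frac{4n\tau p^2}{\epsilon^3}\le4\tau n^{-3/10}.$$
Subtracting the two bounds proves the claim, because $D(s,1)\le Cs\log n$. ∎

### 6.5 Proof of Theorem 5.1

Let $W=\sum_aW_a$, which is positive. By the definition of $\bar\mu$, the sum $W$ does not change at a jump. Between jumps, Tonelli's theorem gives
$$dW(t)=-\tfrac12W(t)\sum_i\bar\mu(t,Z_i)Y_i(t)\,dt .$$
Hence $\nu(\bar\mu)<\infty$ and $W(\tau)=e^{-\nu(\bar\mu)/2}$. The predictable set $\{\bar\mu=\infty\}$ is $\nu$-null, so almost surely it contains no jump and can be ignored.

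Put $y=\log(\mu_a/\bar\mu)$ and
$$g(y)=2\log\frac{1+e^y}2=y+2\log\cosh(y/2).$$
The inequality $W_a(\tau)\le W(\tau)$ reads
$$\mathcal N(g(y))-\nu(\mu_a-\bar\mu)\le2\log(1/\pi_a).\tag{15}$$

Let $\epsilon=1/(9H)$ and $G(y)=(1-e^{-\epsilon g(y)})/\epsilon$. The function $F=-\epsilon g(y)$ is predictable and bounded above. Therefore $\exp\{\mathcal N(F)-\nu(\lambda_0(e^F-1))\}$ is the terminal value of a nonnegative local martingale starting at $1$. By Markov's inequality, with probability at least $1-e^{-t}$,
$$\nu(\lambda_0G(y))\le\mathcal N(g(y))+9Ht.\tag{16}$$

In view of (15) and (16), it remains to check that $G(y)\ge\min(y,H)$.

- For $y\le0$, the value $G(y)=\int_0^{g(y)}e^{-\epsilon v}dv$ is nonincreasing in $\epsilon$. Comparing with $\epsilon=1/2$ gives $G(y)\ge2\tanh(y/2)\ge y$.
- For $0\le y\le H$, we have $0\le g(y)\le2y$, so $G(y)\ge y+2\log\cosh(y/2)-2\epsilon y^2$. The function $v^{-2}\log\cosh v$ decreases on $(0,\infty)$, while $v^{-1}\log\cosh v$ increases. Hence $\log\cosh(y/2)\ge\min(y^2,y)\log\cosh(1/2)\ge y^2/(9H)$, and $G(y)\ge y$.
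- For $y>H$, monotonicity gives $G(y)\ge G(H)\ge H$. ∎
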